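\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{\bf\Large Covering a large-dimensional simplex by its negative homothetic copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadwiger's covering conjecture asserts that every convex body in $\R^n$ can be covered by $2^n$ of its homothetic copies with ratios in $(0,1)$. Januszewski and Lassak [\emph{Pacific J.\ Math.}\ \textbf{197}, 2001] conjectured that the same is true for ratios in $(-1,0)$.

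We disprove the latter conjecture in every dimension $n\ge 36$. In fact, an $n$-dimensional simplex $T$ cannot be covered by fewer than $c\,n\,2^n$ translates of $-T$, where $c>0$ is an absolute constant.

More generally, for every fixed $\lambda>0$, covering $T$ takes $\Omega\big(n\,(1+1/\lambda)^n\big)$ copies with ratio $-\lambda$. So the upper bound of Rogers and Zong [\emph{Mathematika} \textbf{44}, 1997], which holds for all convex bodies, is sharp up to a factor of order $\ln n$. It follows that the threshold value of $\lambda$ at which $2^n$ copies with ratio $-\lambda$ suffice for every convex body is $1+(2+o(1))(\ln n)/n$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:intro}

A well-known conjecture of Hadwiger~\cite{Had57} says that every \emph{convex body} $K\subseteq\R^n$ (that is, a compact convex set with interior points) can be covered by $2^n$ of its homothetic copies with ratios in $(0,1)$. It is still open, although Gorodzha~\cite{Gor26} has recently shown that $(1+o(1))\,2^n\,n\ln n$ copies are enough. Coverings by copies with \emph{negative} ratios were studied by Lassak and V\'as\'arhelyi~\cite{LV93} in the plane, and by Rogers and Zong~\cite{RZ97} and Januszewski and Lassak~\cite{JL01} in all dimensions. It is conjectured in~\cite{JL01} that $2^n$ copies with ratios in $(-1,0)$ always suffice and, more generally, that one may prescribe how many of the $2^n$ smaller copies are positive and how many are negative. As in Hadwiger's conjecture, the cube shows that $2^n$ could not be decreased, while the bound of~\cite{RZ97} gives $(1+o(1))\,2^n\,n\ln n$ negative copies.

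Our results can be summarised as follows. Theorem~\ref{THM:explicit} shows that the simplex is a counterexample to the conjecture on negative copies in every dimension $n\ge36$. Theorem~\ref{THM:linear} shows that the conjecture fails by a factor that grows at least linearly in $n$, and that the bound of Rogers and Zong is sharp up to a factor $O(\ln n)$ for every fixed negative ratio. Theorem~\ref{THM:ratio} determines, asymptotically, by how much the $2^n$ copies have to be enlarged for the conjecture to become true. Lastly, Theorem~\ref{THM:mixed} shows that the mixed version fails even if a small constant proportion of the copies is positive.

We now state these results precisely. A \emph{homothetic copy} of $K$ with \emph{ratio} $r\ne0$ is a set of the form $rK+\B v$ with $\B v\in\R^n$. For convex bodies $K,L\subseteq\R^n$, the \emph{covering number} $N(K,L)$ is the least number of translates of $L$ whose union contains $K$. If $0<\lambda\le\lambda'$, then $-\lambda K$ lies in a translate of $-\lambda'K$, so $N(K,-\lambda K)$ is a non-increasing function of $\lambda$. Building on the covering theorem of Rogers~\cite{Rog57}, Rogers and Zong~\cite{RZ97} proved that
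\[
N(K,L)\le \frac{\vol(K-L)}{\vol(L)}\,\big(n\ln n+n\ln\ln n+5n\big)
\]
for $n\ge3$. Since $K+\lambda K=(1+\lambda)K$, every convex body $K$ and every $\lambda>0$ satisfy
\begin{equation}\label{equ:RZ}
N(K,-\lambda K)\le \left(1+\frac1\lambda\right)^{n}\big(n\ln n+n\ln\ln n+5n\big).
\end{equation}

Let $T_n$ be an $n$-dimensional simplex. Covering numbers are affine invariant, so it does not matter which one. By a result of F\'ary and R\'edei~\cite{FR50}, the largest proportion of $T_n$ that one translate of $-T_n$ can cover is $(2/\me+o(1))^n$. Thus a comparison of volumes gives only $N(T_n,-T_n)\ge(\me/2+o(1))^n$, where $\me/2=1.359\ldots$\,. Our first result shows that the truth is much larger.

\begin{theorem}\label{THM:explicit}
For every $n\ge1$, we have
\[
N(T_n,-T_n)\ge \frac{n+1}{\sqrt{36n+60}}\cdot 2^n .
\]
In particular, if $n\ge36$, then $T_n$ cannot be covered by $2^n$ of its homothetic copies with ratios in $[-1,0)$.
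\end{theorem}

We have not tried to optimise the number $36$, and we do not decide the conjecture for $3\le n\le35$. At the cost of an inexplicit constant, the factor in front of $2^n$ can be improved from order $\sqrt n$ to order $n$. The argument applies to all negative ratios.

\begin{theorem}\label{THM:linear}
For every $\Lambda>0$ there is $c>0$ such that, for all $n\ge1$ and $0<\lambda\le\Lambda$,
\[
N(T_n,-\lambda T_n)\ge c\,n\left(1+\frac1\lambda\right)^{n}.
\]
\end{theorem}

Together with~\eqref{equ:RZ}, this determines the maximum of $N(K,-\lambda K)$ over all convex bodies $K\subseteq\R^n$ up to a factor $O(\ln n)$. We do not know whether this last factor is needed.

\begin{remark}\label{re:fractional}
The fractional relaxation of the conjecture is true for ratio $-1$. Indeed, a point $\B x\in K$ lies in $\B v-K$ exactly when $\B v\in \B x+K$, and $\B x+K\subseteq 2K$. So a uniformly random $\B v\in2K$ covers each point of $K$ with probability $2^{-n}$. Consequently, for every probability measure on $K$, some translate of $-K$ has measure at least $2^{-n}$, and no weighting of the points can by itself prove that $N(K,-K)>2^n$. The additional linear factor in Theorem~\ref{THM:linear} is comparable to the one in the lower bound of Coxeter, Few and Rogers~\cite{CFR59} on the density of ball coverings.
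\end{remark}

\begin{remark}\label{re:smooth}
There are also smooth and strictly convex counterexamples. Place the origin in the interior of $T_n$ and let $K$ be any convex body with $T_n\subseteq K\subseteq(1+1/n)T_n$. Then $N(K,-K)\ge N\big(T_n,-(1+1/n)T_n\big)$, which is $\Omega(n2^n)$ by Theorem~\ref{THM:linear}.
\end{remark}

Let $\lambda_n$ be the infimum of those $\lambda>0$ for which $N(K,-\lambda K)\le2^n$ holds for every convex body $K\subseteq\R^n$. The conjecture would give $\lambda_n\le1$. The logarithmic gap above does not affect the leading term of $\lambda_n-1$.

\begin{theorem}\label{THM:ratio}
As $n\to\infty$, we have
\[
2\ln n-O(1)\le n(\lambda_n-1)\le 2\ln n+2\ln\ln n+O(1).
\]
\end{theorem}

Our last result concerns the mixed version of the conjecture.

\begin{theorem}\label{THM:mixed}
For every $n\ge36$ there is a convex body $K\subseteq\R^n$ with the following property. For no integer $k$ with $0\le k\le 2^{n-44}$ can $K$ be covered by $k$ homothetic copies with ratios in $(0,1)$ together with $2^n-k$ homothetic copies with ratios in $(-1,0)$.
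\end{theorem}

The case $k=2^n$ is Hadwiger's conjecture, on which our results have no bearing.

Section~\ref{SEC:explicit} establishes a general inequality for coverings of the simplex and deduces Theorem~\ref{THM:explicit} from it. Theorems~\ref{THM:linear}, \ref{THM:ratio} and~\ref{THM:mixed} are proved in Section~\ref{SEC:linear}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:explicit}}\label{SEC:explicit}

The following notation is used for the rest of the paper. Given $n\ge1$ and $\lambda>0$, let
\[
m\coloneqq n+1,\qquad p\coloneqq\frac{\lambda}{1+\lambda}\qquad\text{and}\qquad q\coloneqq\frac1{1+\lambda}.
\]
Thus $p+q=1$, $p=\lambda q$ and $1/p=1+1/\lambda$. For $\B x,\B w\in\R^m$, put
\[
S(\B x)\coloneqq x_1+\dots+x_m\qquad\text{and}\qquad \min(\B x)\coloneqq\min\{x_1,\dots,x_m\},
\]
and write $\B x\le\B w$ if $x_i\le w_i$ for every $i\in[m]\coloneqq\{1,\dots,m\}$. For $t\in\R$, let $t_+\coloneqq\max\{t,0\}$.

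For every $s>0$, the set
\[
\Delta_s\coloneqq\{\B x\in\R^m\colon \B x\ge\B 0\text{ and }S(\B x)=s\}
\]
is an $n$-dimensional simplex in the hyperplane $H_s\coloneqq\{\B x\in\R^m\colon S(\B x)=s\}$. The translates of $-\lambda\Delta_s$ that lie in $H_s$ are the sets
\[
\B w-\lambda\Delta_s=\{\B x\in H_s\colon \B x\le\B w\},\qquad\text{where } S(\B w)=(1+\lambda)s .
\]
If such a set meets $\Delta_s$, then $\B w\ge\B 0$. Call a finite set $W\subseteq\Delta_{(1+\lambda)s}$ \emph{dominating} if for every $\B x\in\Delta_s$ there is $\B w\in W$ with $\B x\le\B w$. By the above, for every $s>0$, the least size of a dominating set is $N(T_n,-\lambda T_n)$.

The first lemma is the step that takes us past the fractional bound of Remark~\ref{re:fractional}. It says that a point lying below $\Delta_s$ must be dominated with room to spare.

\begin{lemma}\label{LEMMA:room}
Let $W\subseteq\Delta_{(1+\lambda)s}$ be a dominating set. Then every $\B x\ge\B 0$ satisfies
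\[
\sum_{\B w\in W}\big(\min(\B w-\B x)\big)_+\ge s-S(\B x).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:room}]
For $\B w\in W$, let $g_{\B w}\coloneqq(\min(\B w-\B x))_+$ and let $i(\B w)\in[m]$ be an index $i$ that minimises $w_i-x_i$. If the inequality fails, then
\[
\eta\coloneqq\frac1{|W|}\Big(s-S(\B x)-\sum_{\B w\in W}g_{\B w}\Big)>0 .
\]
With $\B e_1,\dots,\B e_m$ denoting the standard basis of $\R^m$, consider the point
\[
\B y\coloneqq\B x+\sum_{\B w\in W}(g_{\B w}+\eta)\,\B e_{i(\B w)} .
\]
It is non-negative and $S(\B y)=s$, so $\B y\in\Delta_s$. However, every $\B w\in W$ satisfies
\[
y_{i(\B w)}\ge x_{i(\B w)}+g_{\B w}+\eta>w_{i(\B w)} .
\]
This contradicts the assumption that $W$ is dominating.
\end{proof}

We will apply Lemma~\ref{LEMMA:room} to a random point. Let $\B X=(X_1,\dots,X_m)$ have independent coordinates, where each $X_i$ equals $0$ with probability $p$ and is otherwise exponential with mean $1$. Then
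\begin{equation}\label{equ:moments}
\E[S(\B X)]=qm\qquad\text{and}\qquad \Var[S(\B X)]=(2q-q^2)\,m=(1-p^2)\,m .
\end{equation}
This distribution is classical: adding an independent exponential variable with mean $p$ to $X_i$ gives an exponential variable with mean $1$. It appears in the work of Gaver and Lewis~\cite{GL80}, and Verd\'u~\cite{Ver96} showed that it is the optimal input for the channel with additive exponential noise. We need this property in the following form.

Let $E_1,\dots,E_m$ be independent exponential variables with mean $1$. For $\B w\ge\B 0$, define
\[
\B Z^{\B w}\coloneqq\big(\min\{\lambda E_1,w_1\},\dots,\min\{\lambda E_m,w_m\}\big).
\]

\begin{lemma}\label{LEMMA:tilt}
For every $\B w\in\Delta_{(1+\lambda)s}$ and every Borel function $F\colon[0,\infty)^m\to[0,\infty)$,
\[
\E\Big[\me^{(S(\B X)-s)/p}\;\ind_{\{\B X\le\B w\}}\,F(\B w-\B X)\Big]=p^m\;\E\big[F(\B Z^{\B w})\big].
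\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:tilt}]
Let $w\ge0$ and let $\varphi\colon[0,\infty)\to[0,\infty)$ be a Borel function. Since $1/p-1=1/\lambda$ and $q=p/\lambda$, the substitution $z=w-x$ gives
\begin{align*}
\E\Big[\me^{X_i/p}\,\ind_{\{X_i\le w\}}\,\varphi(w-X_i)\Big]
&=p\,\varphi(w)+q\int_0^w\me^{x/\lambda}\varphi(w-x)\,\dd x\\
&=p\,\me^{w/\lambda}\left(\me^{-w/\lambda}\varphi(w)+\int_0^w\frac{\me^{-z/\lambda}}{\lambda}\,\varphi(z)\,\dd z\right)\\
&=p\,\me^{w/\lambda}\;\E\big[\varphi(\min\{\lambda E_i,w\})\big].
\end{align*}
This is an equality of two finite measures on $[0,w]$. Taking $w=w_i$ and forming the product over $i\in[m]$, we get
\[
\E\Big[\me^{S(\B X)/p}\;\ind_{\{\B X\le\B w\}}\,F(\B w-\B X)\Big]=p^m\,\me^{S(\B w)/\lambda}\;\E\big[F(\B Z^{\B w})\big].
\]
The lemma follows because $S(\B w)/\lambda=(1+\lambda)s/\lambda=s/p$.
\end{proof}

The two lemmas combine into the inequality from which both of our lower bounds are derived.

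\begin{lemma}\label{LEMMA:main}
Let $s>0$, let $A\subseteq(0,\infty)$ be an interval and let $D\coloneqq s-S(\B X)$. Then
\[
\E\Big[D\,\me^{-D/p}\,\ind_{\{D\in A\}}\Big]\le N(T_n,-\lambda T_n)\cdot p^m\sup_{\B w\in\Delta_{(1+\lambda)s}}\E\Big[\min(\B Z^{\B w})\,\ind_{\{S(\B Z^{\B w})-\lambda s\in A\}}\Big].
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:main}]
Take a dominating set $W\subseteq\Delta_{(1+\lambda)s}$ of size $N(T_n,-\lambda T_n)$. Apply Lemma~\ref{LEMMA:room} to $\B X$, multiply both sides by $\me^{-D/p}\,\ind_{\{D\in A\}}$ and take expectations. This gives
\[
\E\Big[D\,\me^{-D/p}\,\ind_{\{D\in A\}}\Big]\le\sum_{\B w\in W}\E\Big[\me^{(S(\B X)-s)/p}\;\ind_{\{\B X\le\B w\}}\,\min(\B w-\B X)\,\ind_{\{D\in A\}}\Big].
\]
For each $\B w\in W$, we have $D=S(\B w-\B X)-\lambda s$. It remains to apply Lemma~\ref{LEMMA:tilt} to each summand, with $F(\B z)\coloneqq\min(\B z)\,\ind_{\{S(\B z)-\lambda s\in A\}}$.
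\end{proof}

We also use the following standard fact, whose short proof we include.

\begin{lemma}\label{LEMMA:density}
If a real random variable $V$ with finite variance has a density bounded above by $b$, then $\Var[V]\ge1/(12b^2)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:density}]
For every $t\ge0$, we have $\PP\big[\,|V-\E[V]|>t\,\big]\ge1-2bt$. Hence
\[
\Var[V]\ge\int_0^{1/(2b)}2t\,(1-2bt)\,\dd t=\frac1{12b^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:explicit}]
For later use, we keep $\lambda>0$ arbitrary for now. Write $M\coloneqq N(T_n,-\lambda T_n)$. We apply Lemma~\ref{LEMMA:main} with $A\coloneqq(0,\infty)$.

The minimum of $E_1,\dots,E_m$ is exponential with mean $1/m$. So $\E[\min(\B Z^{\B w})]\le\lambda/m$ for every $\B w\ge\B 0$, and the right-hand side in Lemma~\ref{LEMMA:main} is at most $Mp^m\lambda/m$.

To interpret the left-hand side, let $G$ be independent of $\B X$ with density $t\,\me^{-t/p}/p^2$ on $(0,\infty)$. Thus $G$ is distributed as the sum of two independent exponential variables with mean $p$, and $\Var[G]=2p^2$. The positive random variable $V\coloneqq S(\B X)+G$ has density
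\[
f(s)=\frac1{p^2}\;\E\Big[\big(s-S(\B X)\big)_+\,\me^{-(s-S(\B X))/p}\Big].
\]
Therefore, Lemma~\ref{LEMMA:main} says that
\[
f(s)\le \frac{Mp^{m-2}\lambda}{m}=\frac{Mp^n}{qm}\qquad\text{for every } s>0 .
\]
By~\eqref{equ:moments}, we have $\Var[V]=(1-p^2)m+2p^2$. Lemma~\ref{LEMMA:density} now yields
\begin{equation}\label{equ:sqrt}
N(T_n,-\lambda T_n)\ge\frac{qm}{\sqrt{12\big((1-p^2)m+2p^2\big)}}\left(1+\frac1\lambda\right)^n .
\end{equation}

If $\lambda=1$, then $p=q=1/2$, and the fraction in~\eqref{equ:sqrt} equals
\[
\frac{m}{2\sqrt{9m+6}}=\frac{n+1}{\sqrt{36n+60}} .
\]
This exceeds $1$ exactly when $n^2-34n-59>0$, which holds for all $n\ge36$. Since every copy of $T_n$ with ratio in $[-1,0)$ lies in a translate of $-T_n$, the theorem is proved.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{THM:linear}, \ref{THM:ratio} and~\ref{THM:mixed}}\label{SEC:linear}

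In the preceding proof we discarded the indicator function on the right-hand side of Lemma~\ref{LEMMA:main}. To gain another factor of $\sqrt n$, we take a short interval $A$ and show that $S(\B Z^{\B w})-\lambda s$ is unlikely to fall into it, whatever $\B w$ is.

For a real random variable $Y$ and $r>0$, let $Q(Y,r)\coloneqq\sup_{t\in\R}\PP[\,t\le Y\le t+r\,]$ denote its \emph{concentration function}. We need the Kolmogorov--Rogozin inequality.

\begin{theorem}[Rogozin~\cite{Rgz61}]\label{THM:KR}
There is an absolute constant $C_0$ such that, for all independent real random variables $Y_1,\dots,Y_k$ and every $r>0$,
\[
Q(Y_1+\dots+Y_k,\,r)\le C_0\Big(\sum_{i=1}^k\big(1-Q(Y_i,r)\big)\Big)^{-1/2}.
\]
\end{theorem}

\begin{lemma}\label{LEMMA:anti}
For every $\gamma\in(0,1]$ there is $C>0$ with the following property. Let $m\ge1$ and $v_1,\dots,v_m\ge0$, and let $\B Y$ be the random vector with coordinates $Y_i\coloneqq\min\{E_i,v_i\}$. Then every interval $J\subseteq[\gamma m,\infty)$ of length at most $1$ satisfies
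\[
\E\Big[\min(\B Y)\,\ind_{\{S(\B Y)\in J\}}\Big]\le C\,m^{-3/2}.
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:anti}]
Let $a\coloneqq\gamma/4$ and $I\coloneqq\{i\in[m]\colon v_i\ge a\}$. The expectation in question is always at most $1/m$. So, by increasing $C$, we may assume that $am\ge2$.

Suppose first that $|I|\le am$. We have $\E[Y_i]\le1$ for $i\in I$ and $\E[Y_i]\le a$ for $i\notin I$, so $\E[S(\B Y)]\le2am=\gamma m/2$. Also, $\Var[S(\B Y)]\le\sum_i\E[E_i^2]=2m$. By Chebyshev's inequality,
\[
\PP[\,S(\B Y)\in J\,]\le\frac{2m}{(\gamma m/2)^2}=\frac8{\gamma^2m}.
\]
Since $0\le\min(\B Y)\le\min\{E_1,\dots,E_m\}$, we have $\E[\min(\B Y)^2]\le2/m^2$. The Cauchy--Schwarz inequality bounds the required expectation by $4\gamma^{-1}m^{-3/2}$.

Now suppose that $|I|>am$. Partition $I$ into two sets $I_1$ and $I_2$, each of size at least $am/3$.

\begin{claim}\label{CLAIM:Q}
There is $C_1=C_1(\gamma)$ such that $Q\big(\sum_{i\in I_2}Y_i,\,1\big)\le C_1m^{-1/2}$.
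\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:Q}]
Let $i\in I_2$. Then $Y_i=E_i$ whenever $E_i<a$. Hence $Y_i$ falls into each of the intervals $[0,a/3]$ and $[2a/3,a)$ with probability at least $(a/3)\,\me^{-a}\ge a/4$, where we used $a\le1/4$. An interval of length $a/4$ cannot meet both of them, so $1-Q(Y_i,a/4)\ge a/4$. An interval of length $1$ is covered by $\lceil4/a\rceil$ intervals of length $a/4$. Thus Theorem~\ref{THM:KR} gives
\[
Q\Big(\sum_{i\in I_2}Y_i,\,1\Big)\le\Big\lceil\frac4a\Big\rceil\,C_0\left(\frac{am}3\cdot\frac a4\right)^{-1/2},
\]
as claimed.
\end{proof}

We have $\min(\B Y)\le\min_{i\in I_1}E_i$. Condition on all variables $E_i$ with $i\notin I_2$. This fixes $\min_{i\in I_1}E_i$, while the conditional probability that $S(\B Y)\in J$ is at most $C_1m^{-1/2}$ by Claim~\ref{CLAIM:Q}. Therefore,
\[
\E\Big[\min(\B Y)\,\ind_{\{S(\B Y)\in J\}}\Big]\le\frac{C_1}{\sqrt m}\;\E\Big[\min_{i\in I_1}E_i\Big]=\frac{C_1}{\sqrt m\,|I_1|}\le\frac{3C_1}{a}\,m^{-3/2},
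\]
which finishes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:linear}]
Let $\gamma\coloneqq1/(2+2\Lambda)$, so that $q\ge2\gamma$ for all $0<\lambda\le\Lambda$. The fraction in~\eqref{equ:sqrt} is at least $2\gamma m/\sqrt{12(m+2)}$. This proves the theorem for any bounded range of $n$, so we may assume that $2\sqrt m\le\gamma m$.

\begin{claim}\label{CLAIM:s}
There is $s\ge\gamma m$ such that
\[
\PP\big[\,p\le s-S(\B X)\le2p\,\big]\ge\frac{3p}{20\sqrt m}.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:s}]
By~\eqref{equ:moments} and Chebyshev's inequality, $S(\B X)$ lies in $[qm-2\sqrt m,\,qm+2\sqrt m]$ with probability at least $3/4$. Cover this interval, starting from its left endpoint, by $\lceil4\sqrt m/p\rceil\le5\sqrt m/p$ consecutive closed intervals of length $p$. One of them, say $[t,t+p]$, contains $S(\B X)$ with probability at least $3p/(20\sqrt m)$. Let $s\coloneqq t+2p$. Then $s\ge qm-2\sqrt m\ge\gamma m$, as required.
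\end{proof}

Apply Lemma~\ref{LEMMA:main} with this $s$ and with $A\coloneqq[p,2p]$. If $D\in A$, then $D\,\me^{-D/p}\ge p\,\me^{-2}$. So, by Claim~\ref{CLAIM:s},
\begin{equation}\label{equ:left}
\E\Big[D\,\me^{-D/p}\,\ind_{\{D\in A\}}\Big]\ge\frac{3p^2}{20\,\me^2\sqrt m}.
\end{equation}
Next, take any $\B w\in\Delta_{(1+\lambda)s}$. Then $\B Z^{\B w}=\lambda\B Y$, where $Y_i=\min\{E_i,w_i/\lambda\}$. Since $p=\lambda q$, the condition $S(\B Z^{\B w})-\lambda s\in A$ means that $S(\B Y)$ lies in $[s+q,s+2q]$. This interval has length $q\le1$ and is contained in $[\gamma m,\infty)$. Hence Lemma~\ref{LEMMA:anti} gives
\begin{equation}\label{equ:right}
\E\Big[\min(\B Z^{\B w})\,\ind_{\{S(\B Z^{\B w})-\lambda s\in A\}}\Big]\le C\lambda\,m^{-3/2},
\end{equation}
where $C$ depends only on $\Lambda$. Substituting~\eqref{equ:left} and~\eqref{equ:right} into Lemma~\ref{LEMMA:main}, we conclude that
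\[
N(T_n,-\lambda T_n)\ge\frac{3m}{20\,\me^2C}\cdot\frac{p^{2-m}}{\lambda}
=\frac{3qm}{20\,\me^2C}\,p^{-n}
\ge\frac{3\gamma}{10\,\me^2C}\;n\left(1+\frac1\lambda\right)^n .
\]
This proves Theorem~\ref{THM:linear}.
\end{proof}

The remaining two theorems follow quickly.

\begin{proof}[Proof of Theorem~\ref{THM:ratio}]
Let $\lambda=1+t/n$ with $0\le t\le3\ln n$. Uniformly in such $t$,
\[
\left(1+\frac1\lambda\right)^n=2^n\left(1-\frac t{2(n+t)}\right)^n=(1+o(1))\,2^n\,\me^{-t/2}.
\]
Let $c$ be the constant given by Theorem~\ref{THM:linear} for $\Lambda=2$, and let $n$ be large. If $t=2\ln(cn)-1$, then
\[
N(T_n,-\lambda T_n)\ge(\me^{1/2}+o(1))\,2^n>2^n .
\]
By monotonicity, the same holds for all smaller $\lambda$, so $n(\lambda_n-1)\ge2\ln(cn)-1$. If $t=2\ln n+2\ln\ln n+1$, then~\eqref{equ:RZ} shows that every convex body $K\subseteq\R^n$ satisfies
\[
N(K,-\lambda K)\le(\me^{-1/2}+o(1))\,2^n<2^n .
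\]
So $n(\lambda_n-1)\le2\ln n+2\ln\ln n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:mixed}]
Let $K\coloneqq T_{36}\times[0,1]^{n-36}$ and consider its $2^{n-36}$ faces $T_{36}\times\{\B u\}$, where $\B u\in\{0,1\}^{n-36}$. Suppose that $K$ is covered by $k\le2^{n-44}$ copies with ratios in $(0,1)$ and $\ell$ copies with ratios in $(-1,0)$.

A copy with ratio $r$ is the product of a translate of $rT_{36}$ and an axis-parallel cube of side length $|r|<1$. So it meets at most one of the above faces. It follows that at least $2^{n-36}-k\ge\frac{255}{256}\,2^{n-36}$ of these faces meet no positive copy. Each such face meets at least $N(T_{36},-T_{36})$ negative copies, and no copy is counted for two faces. By Theorem~\ref{THM:explicit},
\[
\ell\ge\frac{255}{256}\cdot2^{n-36}\cdot\frac{37}{\sqrt{1356}}\cdot2^{36}>2^n,
\]
where the last inequality holds because $(255\cdot37)^2=89\,019\,225$ exceeds $256^2\cdot1356=88\,866\,816$. In particular, $\ell>2^n-k$, as required.
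\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
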